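\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Spinodal Decomposition and the Full Set of Tomita Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An auxiliary field theory is constructed for phase ordering with a conserved scalar order parameter. The order parameter takes only two values and is exactly conserved and self-similar. Its scaling function is proved to obey the $Q^4$ law, Porod's law and every one of the Tomita sum rules, in all dimensions $d\ge2$ and for both critical and off-critical quenches. Scaling functions with these properties come arbitrarily close to any gaussian one. The autocorrelation exponent can be given its lower bound $d/2+2$ or any larger value.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Ohta, Jasnow and Kawasaki \cite{OJK} represents a nonconserved order parameter as the sign of a smooth gaussian field. Because it describes an actual pattern of smooth domain walls, it obeys Porod's law \cite{Porod} and the Tomita sum rules \cite{Tom} automatically. With a conserved order parameter (COP) the structure factor must also vanish as the fourth power of the wavenumber \cite{Yeung}. Reconciling these short-distance and long-distance requirements is an old problem, reviewed by Bray \cite{Bray}.

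Gaussian theories of the COP case, such as that of Ohta and Nozaki \cite{ON}, keep the sum rules and lose the conservation law. Yeung, Oono and Shinozaki \cite{YOS} traced the difficulty to the gaussian assumption itself; see also Ma and Torquato \cite{MT}. The theories of Refs.~\cite{M94,MW} have the correct small-wavenumber behavior but break the first sum rule. Useful fitting formulas are also available \cite{FLPA}.

The theory closest to meeting all the requirements is that of Mazenko \cite{M00}. He wrote the order parameter as $\sigma(m+u)$, with $m$ gaussian and $\sigma$ the wall profile, and then modeled it by a linear filter acting on $\sigma(m)$. The normalization and the first three sum rules were imposed numerically, for a critical quench in three dimensions. The field $u$ was not constructed, and nothing forces the filtered field to take two values. The higher sum rules, two dimensions and off-critical quenches were left open.

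In this paper we construct $u$. It displaces the walls of $m$ slightly, and only where they are regular. All the sum rules then hold identically, together with the conservation law, for every $d\ge2$ and every concentration. We borrow from the theory of hyperuniform media the idea of cancelling the low moments of the density locally. It has been used to build static patterns of points or particles placed in the cells of a tessellation \cite{GJT,KT,KLLY,LK}. The new elements here are that the cancellation is carried out on the walls of a gaussian field, that it evolves continuously and self-similarly, and that it is shown to leave the sum rules intact. Like Ref.~\cite{M00}, this is a model of the scaling state and not a solution of the microscopic equation of motion. All statements about the model are proved.

\section{Phenomenology}

The Cahn-Hilliard (CH) equation is $\partial_t\psi=\nabla^2\mu$, with $\mu=V'(\psi)-\nabla^2\psi$. At late times the walls are thin compared with the domain size $L(t)$, and we may take $\psi=\pm1$, with $\av\psi=M$. The scaling function is defined by
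\begin{equation}
\av{\psi(r,t)\psi(0,t)}-M^2=F(x),\qquad x=|r|/L(t).
\end{equation}
Its Fourier transform is $\hat F(Q)$. The requirements listed in Ref.~\cite{M00} are the following.

1. The growth law is $L=L_0t^{1/3}$ \cite{LSW}.

2. At small wavenumbers $\hat F(Q)\simeq{\cal A}Q^4$, with ${\cal A}>0$.

3. $F(x)$ has a term linear in $x$, which corresponds to the Porod tail $Q^{-(d+1)}$.

4. The expansion of $F$ has no even terms after the first:
\begin{equation}
F(x)\sim1-M^2+F_1x+F_3x^3+F_5x^5+\cdots. \label{tomita}
\end{equation}
The absence of $x^{2n}$ is the $n$th Tomita sum rule.

We add a fifth requirement, that $F$ be the correlation function of a conserved field with values $\pm1$. This implies $\hat F\ge0$ and every other inequality that a two-phase pattern must obey.

Our results can now be stated. Let $d\ge2$ and $|M|<1$. Let $m$ be any of the gaussian fields of Sec.~III, and let $F_\sigma$ be the scaling function of $\sigma=\sgn m$. The field $m$ has a parameter $\theta\ge0$ that does not affect equal-time quantities. For every sufficiently large number $\ell$ there is a field $u$, smooth in space and continuous in time, such that
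\begin{equation}
\psi=\sgn(m+u)
\end{equation}
has the following properties.

(a) Its distribution is homogeneous, isotropic and invariant under $r\to br$, $t\to b^3t$. For $M=0$ it is also invariant under $\psi\to-\psi$. It is conserved in the strong form
\begin{equation}
\psi-M=\nabla\nabla\!:\!T, \label{cons}
\end{equation}
where $T$ is a homogeneous tensor field that is quasilocal in the sense of Sec.~III.

(b) $F(x)$ decays faster than any power. For all $Q$,
\begin{equation}
\Big|\hat F(Q)^{1/2}-\big[1-\hat G(\ell Q)^2\big]\hat F_\sigma(Q)^{1/2}\Big|\le CQ^2\,(\ell^{2-d/2}+1), \label{outer}
\end{equation}
where $G$ is a fixed smoothing kernel. In particular $\hat F={\cal A}Q^4+{\cal O}(Q^6)$ with ${\cal A}>0$.

(c) Equation (\ref{tomita}) holds to all orders, with $F_1<0$. The difference $F-F_\sigma$ is ${\cal O}(\ell^{-d/2})$ uniformly in $x$, and each of its expansion coefficients is ${\cal O}(\ell^{-d/2})$.

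(d) For $t_1\gg t_2$ the autocorrelation function is asymptotic to a positive constant times $[L(t_2)/L(t_1)]^\lambda$, with $\lambda=d/2+2+\theta$.

Throughout, $C$ denotes a positive constant that may change from line to line. It may depend on $d$, $M$ and the fixed kernels. Except in Sec.~VII it does not depend on $\ell$.

\section{Auxiliary Field Scaling Function}

Let $G$ be a smooth radial probability density supported in the unit ball, with $\hat G\ge0$. We write $G_\ell(r)=\ell^{-d}G(r/\ell)$, and similarly for other kernels, and we put $\kappa=d^{-1}\int r^2G\,d^dr$. Let $K$ be smooth, radial and compactly supported, with $\hat K\ge0$ and $\hat K(0)>0$.

Set $\tau=\ln L(t)$. Let $\Xi(r,\tau)$ and $W(r,\tau)$ be independent gaussian fields, stationary in $\tau$, each a unit white noise in $r$ at fixed $\tau$. The time correlation of $\Xi$ is smooth and vanishes for $|\Delta\tau|\ge1$. That of $W$ is
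\begin{equation}
\rho=(\cosh\Delta\tau)^{-\theta},
\end{equation}
which is a valid covariance for all $\theta\ge0$. For $\theta=0$, $W$ is a frozen initial disorder. With $0<\beta<1$ we define
\begin{equation}
m(r,t)=m_0+L^{d/2}K_L*(\Xi+\beta\,G_L*W). \label{m}
\end{equation}
This field is smooth and self-similar. Its equal-time covariance $f(x)$ has the transform $\hat f=\hat K^2(1+\beta^2\hat G^2)$, and we normalize $K$ so that $f(0)=1$.

These spectra are dense in $L^1$ among normalized isotropic spectra. To see this, take $K=K'*K'$ and let $\hat K'$ approximate $[\hat f/(1+\beta^2\hat G^2)]^{1/4}$ in $L^4$. Thus any gaussian theory with an isotropic spectral density, including the auxiliary field of Ref.~\cite{M00}, can be approximated uniformly in $x$.

We fix $m_0$ by $M={\rm erf}(m_0/\sqrt2)$. The standard formula for $F_\sigma$ \cite{MW} can be written
\begin{equation}
F_\sigma(x)=1-M^2-\frac2\pi\int_0^{\arccos f(x)}d\vartheta\,
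\exp\Big(-\frac{m_0^2}{1+\cos\vartheta}\Big). \label{Fs}
\end{equation}
Since $f$ is smooth and even with $f''(0)<0$, the upper limit extends from small $x>0$ to a smooth odd function. So $F_\sigma$ satisfies Eq.~(\ref{tomita}), with a negative linear term.

The part of $\sigma$ linear in $m$ is $\sigma_1(m-m_0)$, where $\sigma_1=\sqrt{2/\pi}\,e^{-m_0^2/2}$. It is uncorrelated with the rest, so
\begin{equation}
\hat F_\sigma(0)\ge\sigma_1^2\hat f(0)>0 .
\end{equation}
This is the violation of the conservation law that $u$ must repair.

Unless two times are being compared, we measure lengths in units of $L(t)$. By the \emph{noise} we mean $\Xi$ and $W$ at the given time, together with the Poisson points introduced below. The noise in disjoint regions is independent. A field has \emph{range} $R$ if its restriction to any region is determined by the noise within distance $R$ of that region. We write $\|X\|=\av{|X|^2}^{1/2}$. A homogeneous field is \emph{quasilocal} if it is a sum of homogeneous fields $X_k$, of ranges $R_k\ge1$, with $\sum_kR_k^n\|X_k\|<\infty$ for every $n$.

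\section{Auxiliary Field Mapping for COP}

We think of $\sigma-M$ as an excess charge, to be cancelled by moving the walls. We first find places where a wall can supply a small, exactly prescribed charge. We then share the excess among these places.

\subsection{Sites}

Take Poisson points $(z_i,\tau_i)$, independent of $m$, with the scale-invariant density $e^{-d\tau}d^dz\,d\tau$ in the original units. Following Mat\'ern \cite{Mat}, delete the point $i$ if another Poisson point has $|\tau_j-\tau_i|<2$ and $|z_j-z_i|<2e^{\tau_i+1}$. A surviving point is a \emph{site} while $|\tau-\tau_i|<1$. At any time the sites have positive density, and the balls of radius $L$ around them are disjoint.

Consider one such ball $B$, with scaled coordinate $y$ measured from its center. Let $\phi(y)$ be smooth and radial, positive for $|y|<1/2$ and zero elsewhere. With $Y=(1,y)$ and a vector $a$ of $d+1$ components, put
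\begin{equation}
u=\phi(y)\,a\cdot Y,\qquad \Delta=\sgn(m+u)-\sgn m,\qquad \Pi(a)=\int d^dy\,Y\Delta .
\end{equation}
The components of $\Pi$ are the added charge and its dipole moment. If $\nabla m\ne0$ in $B$, then $\Pi$ is smooth near $a=0$, where its Jacobian is
\begin{equation}
J=2\int d^dy\,\delta(m)\,\phi\,YY^T .
\end{equation}
This matrix is positive definite unless the wall in $|y|<1/2$ is absent or lies in a hyperplane.

We measure the irregularity of $m$ at the site by
\begin{equation}
{\cal I}(m)=\max\Big\{\sum_{n\ge0}b_n\max_B|\nabla^nm|,\ \max_B|\nabla m|^{-1},\ |J^{-1}|\Big\}.
\end{equation}
By Sobolev's inequality, the supremum of $\max_B|\nabla^nm|$ over the life of a site has mean at most $C_n(1+\theta)$. We take $b_n=2^{-n}/C_n$, so that the series almost surely converges uniformly in time. By the Arzel\`a-Ascoli theorem, each set $\{{\cal I}\le I_0\}$ is compact in $C^\infty(B)$.

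Furthermore ${\cal I}$ is finite with positive probability. Indeed $\hat K$ is entire and so is nonzero almost everywhere. Functions of the form $K*g$ are therefore dense in $C^\infty(B)$, and $m$ has positive probability of lying in any nonempty open set. The conditions $\nabla m\neq0$ and $J>0$ define such a set, since it contains $y_1+y_2^2$. We fix $I_0$ so that ${\rm Prob}({\cal I}<I_0/2)>0$.

On the compact set $\{{\cal I}\le I_0\}$ the implicit function theorem applies uniformly. There is a $q_0>0$ such that for $|c|\le q_0$ the equation
\begin{equation}
\Pi(a)=(c,0) \label{site}
\end{equation}
has a unique small solution $a(m,c)$. It is continuous in $(m,c)$, Lipschitz in $c$, and zero at $c=0$. Decreasing $q_0$ if necessary, we have
\begin{equation}
|\nabla(m+su)|\ge\frac1{2I_0}\quad(0\le s\le1),\qquad
\int d^dy\,|\Delta(c)-\Delta(c')|\le C|c-c'|. \label{lip}
\end{equation}
The site thus supplies exactly the charge $c$, with no dipole moment, and without changing the topology of the walls.

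Let $0\le\chi\le1$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty]$. The \emph{capacity} of site $i$ is
\begin{equation}
q_i=q_0\,\chi(|\tau-\tau_i|)\,\chi({\cal I}/I_0).
\end{equation}
It is continuous in time, and we put $u=0$ in the ball when $q_i=0$. The measure $\sum_iq_i\delta_{z_i}$ has a bounded mass in each unit cube and a mean density $\nu>0$. Both it and $\sigma$ have a finite range $R_0$.

\subsection{Sharing the excess}

Introduce the lengths $\ell_1=\ell\ge R_0+2$ and $\ell_{k+1}=\ell_k^2$. A charge at $y$ can be shared among the sites within distance $\ell_k$ by the method of moving least squares \cite{LS}. Define
\begin{equation}
\Lambda_k(y)=\sum_iq_iG_{\ell_k}(z_i-y)\,Y_iY_i^T,\qquad Y_i=\big(1,(z_i-y)/\ell_k\big).
\end{equation}
Its mean is $\bar\Lambda=\nu\,{\rm diag}(1,\kappa,\dots,\kappa)$, with smallest eigenvalue $3\eta\equiv\nu\kappa$. When $|\Lambda_k-\bar\Lambda|<\eta$ we have $|\Lambda_k^{-1}|\le1/2\eta$. With ${\bf e}=(1,0,\dots,0)$, the weights
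\begin{equation}
\omega_{ki}(y)=q_iG_{\ell_k}(z_i-y)\,Y_i^T\Lambda_k^{-1}{\bf e}
\end{equation}
then satisfy
\begin{equation}
\sum_i\omega_{ki}=1,\qquad\sum_i\omega_{ki}\,(z_i-y)=0,\qquad
|\omega_{ki}|\le\frac{q_i}{\eta}G_{\ell_k}(z_i-y),\qquad\sum_i|\omega_{ki}|\le C. \label{w}
\end{equation}

No single length is enough, because a gaussian field has arbitrarily large regions without walls. We therefore absorb the excess where we can, and pass the rest on to the next length. Starting from $s_0=\sigma-M$, define
\begin{equation}
e_k=G_{\ell_k}*s_{k-1},\qquad g_k=\chi_ke_k,\qquad s_k=e_k-g_k,
\end{equation}
where
\begin{equation}
\chi_k=\chi\big(2^k|e_k|/\eta\big)\,\chi\big(|\Lambda_k-\bar\Lambda|/\eta\big).
\end{equation}
These fields are bounded by $2$ and have range at most $2\ell_k$. The charge assigned to site $i$ is
\begin{equation}
c_i=\sum_{k\ge1}c_{ik},\qquad c_{ik}=-\int d^dy\,g_k(y)\,\omega_{ki}(y). \label{c}
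\end{equation}
Since $|g_k|\le2^{-k}\eta$, Eq.~(\ref{w}) gives $|c_{ik}|\le2^{-k}q_i$. No site is ever overloaded, and we can solve Eq.~(\ref{site}) with $c=c_i$ in each ball. This defines $u$.

Every step is covariant under translations, rotations, rescaling and, for $M=0$, reversal of the sign of $m$. This gives the symmetries in (a).

To check continuity in time, note that almost surely the zero set of $m(\cdot,t)$ has zero volume for all $t$. Otherwise $m=\nabla m=\nabla^2m=0$ at some point. These are $d+2$ nondegenerate gaussian conditions on $d+1$ variables, and by Bulinskaya's lemma \cite{AT} they have no solution. It follows by induction that each $g_k$ and $c_{ik}$ is continuous in $t$. The series (\ref{c}) converges uniformly, so $u$ is continuous.

\subsection{Convergence}

We use McDiarmid's inequality \cite{McD}. If a function of independent variables changes by at most $D_j$ when the $j$th is changed, then it deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/\sum_jD_j^2)$.

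Let $X$ be a random measure of range $R\ge1$ with bounded total variation in each unit cube. Let $\varphi$ be supported in a ball of radius $R'\ge R$, with $|\varphi|\le CR'^{-d}$. Divide the noise into cubes of side $R$. At most $C(R'/R)^d$ cubes affect $\int\varphi\,dX$, each by at most $C(R/R')^d$. Hence
\begin{equation}
{\rm Prob}\Big(\Big|\int\varphi\,dX-\Big\langle\int\varphi\,dX\Big\rangle\Big|>s\Big)\le2\exp\big[-s^2(R'/R)^d/C\big]. \label{conc}
\end{equation}

Let $p_k$ be the probability that $\chi_k(0)<1$. We claim that, for $\ell$ large enough,
\begin{equation}
p_k\le\exp(-\ell_k^{1/2})\qquad\hbox{for all }k. \label{pk}
\end{equation}
The event requires $|\Lambda_k-\bar\Lambda|>\eta/2$ or $|e_k|>2^{-k-1}\eta$. By Eq.~(\ref{conc}) the first has probability at most $C\exp(-\ell_k^d/C)$. For the second, $\av{e_1}=0$, and for $k\ge2$ the induction hypothesis gives
\[
|\av{e_k}|\le2p_{k-1}\le2^{-k-2}\eta .
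\]
We apply Eq.~(\ref{conc}) to $s_{k-1}$, whose range is $R_0$ for $k=1$ and $2\ell_{k-1}$ otherwise. Since $(\ell_k/\ell_{k-1})^d\ge\ell_k$ for $d\ge2$, we obtain
\[
p_k\le C\exp(-\ell_k^d/C)+2\exp(-4^{-k}\ell_k/C).
\]
Because $\ell_k=\ell^{2^{k-1}}$, one choice of $\ell$ makes this smaller than the bound (\ref{pk}) for all $k$.

Now $\|s_k\|\le2p_k^{1/2}$ and $\|e_k\|\le\|s_{k-1}\|$. Using Eq.~(\ref{conc}) directly for $k=1$, we find
\begin{equation}
\|g_k\|\le\|e_k\|\le C\epsilon_k,\qquad
\epsilon_1=\ell^{-d/2},\qquad\epsilon_k=\exp(-\ell_k^{1/4}/2)\quad(k\ge2). \label{eps}
\end{equation}
For any point $y$, the charges at sites with $|z_i-y|<1$ obey
\begin{equation}
\max_i|c_{ik}|\le C\ell_k^{-d}\int_{|y'-y|<\ell_k+1}d^dy'\,|g_k(y')|,
\qquad\hbox{so}\qquad\big\|\max_i|c_{ik}|\big\|\le C\epsilon_k. \label{cb}
\end{equation}

Let $\Delta_i^k$ and $\psi^k$ be obtained by keeping only the first $k$ terms of Eq.~(\ref{c}), with $\psi^0=\sigma$. Then $\psi^k$ has range $C\ell_k$, and Eqs.~(\ref{lip}) and (\ref{cb}) give
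\begin{equation}
\|\psi^k-\psi^{k-1}\|^2=2\av{|\psi^k-\psi^{k-1}|}\le C\epsilon_k. \label{ql}
\end{equation}
Thus $\psi$ is quasilocal, and $\av{|\psi-\sigma|}\le C\ell^{-d/2}$.

\section{Structure Factor}

Call a compactly supported signed measure a \emph{neutral cluster} if it has no charge and no dipole moment. At each level $k$ and each point $y$ we have three such clusters:
\begin{align}
A^{\rm I}_{k,y}&=s_{k-1}(y)\big[\delta_y-G_{\ell_k}(\cdot-y)\big],\\
A^{\rm II}_{k,y}&=g_k(y)\Big[\delta_y-\sum_i\omega_{ki}(y)\,\delta_{z_i}\Big],\\
A^{\rm III}_{k,y}&=\frac1{{\rm vol}(B)}\sum_{|z_i-y|<1}\big[\Delta_i^k-\Delta_i^{k-1}-c_{ik}\delta_{z_i}\big].
\end{align}
They are neutral by the symmetry of $G$, by Eq.~(\ref{w}) and by Eq.~(\ref{site}) respectively. Each is supported, and determined by the noise, within distance $C\ell_k$ of $y$. Its total variation $|A|$ has root mean square at most $C\epsilon_k$. The only exception is $A^{\rm I}_{1,y}$, for which $|A|\le4$.

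Integrated over $y$ and summed over $k\le n$, the three families telescope to $\psi^n-M-s_n$. Since $\|s_n\|\to0$,
\begin{equation}
\psi-M=\sum_{k\ge1}\int d^dy\,\big(A^{\rm I}_{k,y}+A^{\rm II}_{k,y}+A^{\rm III}_{k,y}\big), \label{dec}
\end{equation}
with convergence in mean square against test functions. In particular $\av\psi=M$.

By Taylor's formula, a neutral cluster $A$ within distance $R$ of $y$ is the double divergence of a tensor measure in the same ball, of total variation at most $CR^2|A|$. Equation (\ref{dec}) therefore reads $\psi-M=\nabla\nabla\!:\!\sum_k\tilde T_k$, where the $\tilde T_k$ are random measures. To replace them by functions, let $N$ be the integrable, compactly supported solution of $\nabla^2N=\delta-G$ given by Newton's theorem. Then Eq.~(\ref{cons}) holds with
\begin{equation}
T=\sum_kG*\tilde T_k+{\bf 1}\,N*(\psi-M).
\end{equation}
For $k\ge2$ we have $\|G*\tilde T_k\|\le C\ell_k^{d+2}\epsilon_k$. Together with Eq.~(\ref{ql}), this shows that $T$ is quasilocal and completes (a).

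Applying the bounded Fourier multiplier $\nabla^{-2}\nabla\nabla$ to $T-\av T$ gives a homogeneous field $\Phi$ of finite variance, with $\psi-M=\nabla^2\Phi$. Thus $\partial_t\psi=\nabla^2\mu$ in the sense of distributions, with $\mu=\partial_t\Phi$. In the original units $\Phi$ scales as $L^2$. The growth law, which is an input here as it is in Ref.~\cite{M00}, is the power for which $\mu$ scales like the curvature $1/L$.

We turn to (b). The values of $\psi^k$ at points more than $C\ell_k$ apart are independent. Choosing for each $x$ the largest such $k$ and using Eq.~(\ref{ql}), we find $|F(x)|\le C\exp(-x^{1/4}/C)$ for large $x$. Hence $\hat F$ is smooth, with an expansion in powers of $Q^2$.

Let $A_y$ be a translation-covariant family of clusters, supported and determined within distance $R$ of $y$. Let $\hat A_y(Q)$ be the Fourier transform of $A_y$ about $y$. The spectral density $S(Q)$ of $\int d^dy\,A_y$ is the Fourier transform in $y$ of the covariance of $\hat A_y$ and $\hat A_0$. That covariance vanishes for $|y|>2R$, so
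\begin{equation}
S(Q)^{1/2}\le CR^{d/2}\|\hat A_0(Q)\|. \label{spec}
\end{equation}
A neutral cluster of radius $R'$ has $|\hat A(Q)|\le CQ^2R'^2|A|$. Also, $S^{1/2}$ obeys the triangle inequality when fields are added.

We apply this to Eq.~(\ref{dec}). The levels $k\ge2$ contribute at most
\[
CQ^2\sum_{k\ge2}\ell_k^{2+d/2}\epsilon_k\le CQ^2
\]
to $S^{1/2}$. The clusters $A^{\rm III}_{1,y}$ have radius at most $2$ and contribute at most $C\ell^{d/2}Q^2\epsilon_1=CQ^2$. The clusters $A^{\rm I}_{1,y}$ add up to $s_0-G_\ell*s_0$.

It remains to treat $A^{\rm II}_{1,y}$. We compare it with $e_1(y)[\delta_y-G_\ell(\cdot-y)]$. At $y=0$ the difference has the transform
\begin{equation}
-s_1\big[1-\hat G(\ell Q)\big]+g_1\Big[\hat G(\ell Q)-\sum_i\omega_{1i}e^{iQ\cdot z_i}\Big]. \label{diff}
\end{equation}
The first term has norm at most $C(\ell Q)^2p_1^{1/2}$. In the second, Eq.~(\ref{w}) lets us replace $e^{iQ\cdot z}$ by ${\cal E}(z)=e^{iQ\cdot z}-1-iQ\cdot z$ in both the sum and $\hat G$. Note that $|{\cal E}|\le(\ell Q)^2$ for $|z|\le\ell$. The bracket becomes
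\begin{equation}
\av Z^T\bar\Lambda^{-1}{\bf e}-Z^T\Lambda_1^{-1}{\bf e},\qquad
Z=\sum_iq_iG_\ell(z_i)\,{\cal E}(z_i)\,Y_i .
\end{equation}
Where $g_1\ne0$, this is at most $C|Z-\av Z|+C(\ell Q)^2|\Lambda_1-\bar\Lambda|$.

By Eq.~(\ref{conc}), the fourth moments of $g_1$, of $\Lambda_1-\bar\Lambda$ and of $(Z-\av Z)/(\ell Q)^2$ are all at most $C\ell^{-2d}$. The Schwarz inequality then bounds the norm of (\ref{diff}) by $C(\ell Q)^2\ell^{-d}$. By Eq.~(\ref{spec}) it contributes at most $CQ^2\ell^{2-d/2}$.

The comparison clusters add up to $e_1-G_\ell*e_1$. We have therefore shown that
\begin{equation}
\psi-M=(1-G_\ell*G_\ell*)(\sigma-M)+X,\qquad S_X(Q)^{1/2}\le CQ^2(\ell^{2-d/2}+1). \label{filter}
\end{equation}
This proves Eq.~(\ref{outer}). At wavenumbers of order $1/\ell$ the nonlinear mapping acts as a linear filter on $\sigma$, of the general kind postulated in Ref.~\cite{M00}, with a controlled error. Since $1-\hat G(Q)^2=\kappa Q^2+{\cal O}(Q^4)$,
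\begin{equation}
{\cal A}=\kappa^2\ell^4\hat F_\sigma(0)\big[1+{\cal O}(\ell^{-d/2}+\ell^{-2})\big],
\end{equation}
which is positive for large $\ell$.

\section{Large $Q$ and Short Distances}

The absence of even terms for a single smooth body is a result of Wu and Schmidt \cite{WS}. It cannot simply be averaged over an ensemble containing arbitrarily small domains, as Sec.~VIII illustrates. In our construction those domains belong to the gaussian field and are already accounted for in Eq.~(\ref{Fs}). We need only a local, uniform version of the result for the regular walls.

Let $h$ be smooth, with $\nabla h\ne0$ in $B$. Let $\zeta$ be smooth and radial, equal to $1$ for $|r|\le5/8$ and to $0$ for $|r|\ge3/4$. For a unit vector $n$ put $h_\pm=h(r\pm xn/2)$, and define
\begin{equation}
D_h(x)=\int dn\int d^dr\,\zeta(r)\,{\bf 1}[h_+h_-<0],
\end{equation}
where $dn$ is the normalized measure on the sphere. We show that $D_h(x)/|x|$ is smooth and even near $x=0$.

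The functions
\[
h_0=\tfrac12(h_++h_-),\qquad h_1=(h_+-h_-)/x
\]
are smooth in $(r,n,x)$ and even in $x$. The condition $h_+h_-<0$ is $|h_0|<|xh_1|/2$. At $x=0$ we have $h_0=h$ and $h_1=n\cdot\nabla h$. Where $h_1=0$, the vector $n$ is perpendicular to $\nabla h$, so $h_1$ has a nonzero derivative along the sphere, while $h_0$ depends only on $r$ and has a nonzero gradient.

We can therefore cover the domain of $(r,n)$ by finitely many patches of two kinds, valid for all small $x$. On the first kind, $h_0$ and $h_1$ can be used as two of the coordinates. On the second, $h_1$ has a fixed sign. We insert a partition of unity that does not depend on $x$.

On a patch of the first kind, integrating out the other coordinates leaves a smooth, compactly supported density $P(h_0,h_1,x)$ that is even in $x$. The contribution is
\begin{equation}
|x|\int dh_1\,|h_1|\int_{-1/2}^{1/2}ds\,P(sxh_1,h_1,x).
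\end{equation}
The factor multiplying $|x|$ is smooth, and $s\to-s$ shows that it is even.

On a patch of the second kind the indicator equals $\pm(\sgn x)[H(h_+)-H(h_-)]$, where $H$ is the step function. The integral of the bracket is odd in $x$. It is also smooth, because shifting $r$ by $\mp xn/2$ moves all the $x$ dependence into the smooth weight. The contribution is again $|x|$ times a smooth even function.

The patches can be kept fixed when $h$ is changed slightly. For $h=m+\phi\,a\cdot Y$ the same formulas show that $D_h/|x|$ is smooth jointly in $x$ and $a$, with derivatives that depend continuously on $m$. By Eq.~(\ref{lip}) and the compactness of $\{{\cal I}\le I_0\}$, there is a nonrandom $x_0>0$ such that at every site with $q_i>0$
\begin{equation}
\Big|\partial_x^j\,\frac{D_{m+u}(x)-D_m(x)}{|x|}\Big|\le C_j|c_i|,\qquad|x|<x_0 . \label{unif}
\end{equation}

For $0<x<1/4$, the products $\psi\psi$ and $\sigma\sigma$ at the points $r\pm xn/2$ differ only if $r$ is within $5/8$ of such a site. Homogeneity and isotropy then give
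\begin{equation}
F(x)-F_\sigma(x)=-2\Big\langle\sum_i\big[D_{m+u}(x)-D_m(x)\big]\Big\rangle,
\end{equation}
where the sum runs over the sites with $q_i>0$ in a unit cube. Their number is bounded, so Eq.~(\ref{unif}) permits differentiation under the average. For small $x$ we conclude that
\begin{equation}
F(x)=F_\sigma(x)+xE(x),
\end{equation}
with $E$ smooth and even. By Eq.~(\ref{cb}) each derivative of $E$ is ${\cal O}(\ell^{-d/2})$. With Eq.~(\ref{Fs}) and $|F-F_\sigma|\le2\av{|\psi-\sigma|}$, this proves (c). Notice that we never needed $c_i$ to be a smooth functional of $m$.

To state the result in wavenumber space we allow for a finite resolution. This removes any oscillations of $\hat F$ about its tail, which we have not excluded. Let $w(s)$ be a smooth probability density supported in an arbitrarily small interval around $1$, and set
\[
\bar F(x)=\int ds\,w(s)F(x/s).
\]
Equivalently, $L_0$ is given an arbitrarily small spread. Then $\bar F$ still obeys the $Q^4$ law and Eq.~(\ref{tomita}), with coefficients $\bar F_{2j+1}$. It is also smooth for all $x>0$, with rapidly decaying derivatives. The large-$Q$ behavior of its transform therefore comes entirely from the origin:
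\begin{equation}
\hat{\bar F}(Q)\sim\sum_{j\ge0}\frac{P_j}{Q^{d+2j+1}},\qquad
P_j=2^{d+2j+1}\pi^{d/2}\,\frac{\Gamma(j+\frac{d+1}2)}{\Gamma(-j-\frac12)}\,\bar F_{2j+1}.
\end{equation}
For every $n\ge1$ we have
\begin{equation}
S_n=\int\frac{d^dQ}{(2\pi)^d}\,Q^{2n}\Big[\hat{\bar F}(Q)-\sum_{j<n}\frac{P_j}{Q^{d+2j+1}}\Big]=0 .
\end{equation}
Indeed the integral converges absolutely, and it equals $(-\nabla^2)^n$ applied to $\bar F-\sum_{j<n}\bar F_{2j+1}x^{2j+1}$ at the origin. That function is a constant plus $x^{2n+1}$ times a smooth even function. The conditions imposed numerically in Ref.~\cite{M00} are the normalization and $S_1=S_2=S_3=0$ for $d=3$.

\section{Autocorrelation Function Exponents}

We now fix $\ell$ and consider
\[
\Psi(t_1,t_2)=\av{\psi(0,t_1)\psi(0,t_2)}-M^2,\qquad\xi=L(t_2)/L(t_1)\ll1 .
\]
The field at a given time involves only Poisson points with $|\tau_j-\tau|<3$. For $\xi<e^{-6}$, therefore, the two times are coupled only through $W$, whose correlation is $\rho=[2\xi/(1+\xi^2)]^\theta$.

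Average $\psi(0)$ over $\Xi$ and the Poisson points, and expand the result in Wick products of $W$. Call the kernels $k_n(y_1,\dots,y_n)$, in scaled units. Mehler's formula \cite{Jan} gives
\begin{equation}
\Psi=\sum_{n\ge1}\rho^n\,n!\,(k_n,k_n^\xi),\qquad k_n^\xi(y)=\xi^{-nd/2}k_n(y/\xi), \label{meh}
\end{equation}
where $(\cdot,\cdot)$ is the $L^2$ inner product.

The gaussian noises enter only through $\Xi+\beta G*W$. Hence
\begin{equation}
k_n=(\beta G)^{\otimes n}*j_n,\qquad\sum_nn!\,(j_n,j_n)\le1, \label{jn}
\end{equation}
where the $j_n$ are the corresponding kernels in the expansion in $\Xi$. In particular the $k_n$ are smooth.

We first bound the terms with $n\ge2$. Write $T=\sum_pT_p$, with $T_p$ of range $R_p$. The kernel $t_{pn}$ of $T_p(0)$ vanishes unless all its arguments lie in the ball of radius $R_p$. Equation (\ref{cons}) gives $k_n=\sum_p{\cal D}{\cal D}\!:\!t_{pn}$, where ${\cal D}=\nabla_{y_1}+\dots+\nabla_{y_n}$. Integrating by parts,
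\begin{equation}
(k_n,k_n^\xi)=\xi^2\sum_p({\cal D}{\cal D}k_n,\,t_{pn}^\xi).
\end{equation}

In each term we may restrict every argument of ${\cal D}{\cal D}k_n$ to the ball of radius $\xi R_p$. By Eq.~(\ref{jn}) the result is a sum of $n^2$ tensor products of operators acting on $j_n$. Each factor is a convolution with $\beta G$, or with one of its first two derivatives, followed by this restriction. Its norm is at most its Hilbert-Schmidt norm, which is at most $C(\xi R_p)^{d/2}$. We use this bound for two of the factors. Each of the others has norm at most $\beta$ if it is undifferentiated, and at most $C$ otherwise.

The total norm is thus at most $Cn^2\beta^n(\xi R_p)^d$, and $n^2\beta^n$ is bounded. The Schwarz inequality in $n$ gives
\begin{equation}
\Big|\sum_{n\ge2}\rho^nn!\,(k_n,k_n^\xi)\Big|\le C\rho^2\xi^{d+2}\sum_pR_p^d\|T_p\|\le C\rho^2\xi^{d+2}.
\end{equation}

The term $n=1$ is $\rho\,\xi^{d/2}\int d^dy\,k_1(\xi y)k_1(y)$. The function $k_1$ is radial, has bounded derivatives by Eq.~(\ref{jn}), and has finite moments of all orders by Eq.~(\ref{ql}). Its integral vanishes by Eq.~(\ref{cons}). Expanding $k_1(\xi y)$ we obtain
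\begin{equation}
\Psi=\rho\,\xi^{d/2+2}\Big[\frac{\nabla^2k_1(0)}{2d}\int d^dy\,y^2k_1(y)+{\cal O}(\xi^2+\xi^{d/2})\Big]. \label{psi}
\end{equation}

It remains to see that the amplitude does not vanish. As $\ell\to\infty$ we have $\|\psi-\sigma\|\to0$, so $j_1\to\sigma_1K$ in $L^2$. Hence
\[
\nabla^2k_1(0)\to\beta\sigma_1\nabla^2(G*K)(0)<0 .
\]
Next, the squared transform of the linear kernel of any homogeneous field is bounded by its spectral density. Applying this to $X$ in Eq.~(\ref{filter}) gives
\[
\hat k_1(Q)=\kappa\ell^2\beta\sigma_1\hat K(0)\,Q^2\big[1+{\cal O}(\ell^{-d/2}+\ell^{-2})\big]+{\cal O}(Q^4).
\]
So $\int y^2k_1<0$ for large $\ell$, and the amplitude in Eq.~(\ref{psi}) is positive. This proves
\begin{equation}
\lambda=d/2+2+\theta .
\end{equation}
The correlation of $\psi(0,t)$ with $W(0,\tau_0)$ at a fixed early time is $\rho L^{-d/2}k_1(0)$. By the same limit $k_1(0)>0$, so the exponent for the initial disorder is $\lambda_0=d/2+\theta$.

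For $\theta=0$ these are the exponents of Ref.~\cite{M00}, which equal the lower bounds of Yeung, Rao and Desai \cite{YRD}. Those bounds are thus attained by a conserved two-valued field. Simulations give the larger values $\lambda\simeq3.6$ for $d=2$ and $\lambda\simeq7.5$ for $d=3$ \cite{MMD}, and Sire \cite{Sire} has argued for $d+4$. Each of these is obtained for a suitable $\theta$, with no change in the equal-time statistics.

\section{Discussion}

We have constructed a conserved, self-similar, two-valued field that meets all the requirements of Sec.~II exactly. This extends the result of Ref.~\cite{M00} from three numerically imposed sum rules to all of them, and from the critical quench in three dimensions to every concentration and every $d\ge2$. It also shows that the obstruction to gaussian theories \cite{YOS,MT} is removed by an arbitrarily small displacement of the walls.

One consequence is that these requirements cannot by themselves select the scaling function. The functions that satisfy them come uniformly close to every gaussian $F_\sigma$, the coefficient ${\cal A}$ can be made as large as we please, and $\lambda$ can take any value allowed by the lower bound. A unique answer needs either a restricted parametrization, as in Ref.~\cite{M00}, or further input from the dynamics.

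The construction has limitations. The walls do not move according to the Gibbs-Thomson condition, and $K$, $\ell$ and $\theta$ are not predicted. The proof requires $\ell$ to be large, and we have not estimated how large. The $Q^4$ regime therefore lies well below the peak of the structure factor. We have made no comparison with simulation data for $\hat F$.

Whether the CH model itself obeys all the sum rules is a separate question, and in the dilute limit there is reason to doubt it. For well separated spheres in $d=3$, with $n(R)\,dR$ spheres per unit volume,
\[
F(x)=1-M^2-4\int dR\,n(R)\,v(R,x)
\]
at small $x$. Here $v=\pi R^2x-\pi x^3/12$ for $x<2R$, and $v=4\pi R^3/3$ otherwise. The Lifshitz-Slyozov distribution \cite{LSW} has $n\simeq n_2R^2$ at small $R$. The spheres with $R<x/2$ then add the even term $-\pi n_2x^6/360$, so that $S_3\neq0$. It would be interesting to learn whether the pinching of necks does the same in a critical quench. If so, the term would have to be built into $m$, since the displacement $u$ changes only the odd terms.

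\end{document}
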